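\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Ct}{\widehat{\mathbf C}}
\newcommand{\CP}{\mathbf{CP}^1}
\newcommand{\CPt}{\widehat{\mathbf{CP}}^1}
\newcommand{\DM}{\mathcal{M}}
\newcommand{\DMt}{\widehat{\mathcal{M}}}
\newcommand{\Hol}{\mathcal{O}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Et}{\widehat{E}}
\newcommand{\Nt}{\widehat{\nabla}}
\newcommand{\Pt}{\widehat{P}}
\newcommand{\Mt}{\widehat{M}}
\newcommand{\htr}{\widehat{h}}
\newcommand{\rt}{\widehat{r}}
\newcommand{\ti}{\widehat{\infty}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A direct comparison of Nahm transform with parabolic minimal Laplace transform}
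\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Sz.~Szab\'o's theorem that Nahm transform of stable parabolic
connections on the Riemann sphere coincides with parabolic minimal Laplace transform.
One explicit formula turns a vector of the Laplace transform into a closed $L^2$ form.
Moving the cut-off function in this formula bounds the transformed metric from above at
every singular point. The same bounds for the dual connection then bound it from below.
\end{abstract}

\section*{Introduction}

A meromorphic connection on the complex line has two kinds of Fourier transform.
Nahm transform \cite{Sz} is analytic: its fibers are $L^2$-cohomology spaces, and its
parabolic structure records the growth of the $L^2$-norm. Minimal Laplace transform
\cite{malgr} is algebraic: it exchanges the generators of the Weyl algebra, and its parabolic
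structure, introduced by C.~Sabbah, comes from the stationary phase formula. Answering a
question of Sabbah, Szab\'o showed that the two agree for stable, resonance-free, admissible
parabolic connections with semi-simple logarithmic poles in $\C$ and a pole of Poincar\'e
rank $1$ at infinity (Theorem 4.1 of \cite{Sz-lapl}). We reprove this result here, as
Theorem \ref{thm:main}.

The proof in \cite{Sz-lapl} identifies both transforms with a hypercohomology bundle, by
means of $L^2$-resolutions. To handle the singular points it passes to the associated Higgs
bundle. It then uses the spectral curve, the asymptotically harmonic forms and their norm
estimates from Chapter 4 of \cite{Sz}, the local dictionary of \cite{biqboa}, and the
inversion theorem for Nahm transform. The hypercohomological approach is extended to certain
non-semi-simple residues in \cite{Sz-gen}.

None of these tools appears below. The transformed metric is a quotient norm, so that
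\emph{any} representative of a class bounds it from above. We use the Mayer--Vietoris
representative (\ref{omega}), and estimate it as one estimates a Laplace integral: cut at the
natural scale, and integrate by parts beyond it. Lower bounds follow from Poincar\'e duality
and Liouville's formula for a Wronskian. From \cite{Sz} and \cite{Sz-lapl} we take only the
definitions of the functors to be compared. The other ingredients are textbook facts: local
normal forms of connections, the theorems of Serre and Dolbeault on $\CP$, Fourier analysis,
and elementary properties of the Sobolev space $W^{1,2}$. The equation satisfied by the
harmonic metric is never used.

Several of the ideas have precedents. Biquard and Jardim \cite{biqjar} find the parabolic
weights of the transform of a doubly periodic instanton by proving one-sided bounds and then
appealing to the vanishing of the parabolic degree; our Wronskian argument is a local
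substitute for that last step. The comparison of analytic and algebraic transforms in the
doubly periodic setting is developed by Mochizuki \cite{moc}. Our presentation of stationary
phase follows Bloch--Esnault \cite{be} and Arinkin \cite{ari}. Comparison theorems for
$L^2$-cohomology on a punctured curve, and the use of Fourier series in their proof, go back
to Zucker \cite{z}; see Sabbah \cite{sab-hi} for irregular singularities.

\section{Parabolic connections and their Nahm transform}\label{sec:nahm}

Let $P=\{p_1,\ldots,p_n\}\subset\C$ and $X=\C\setminus P$. We consider a holomorphic bundle
$E$ of rank $r$ on $\CP$ with a connection $\nabla$, holomorphic on $X$, which in suitable
frames near $p_j$ and near $\infty$ has the form
\begin{equation}\label{polar}
  \d+\Big(\frac{A^j}{x-p_j}+O(1)\Big)\d x,\qquad
  \d+\Big(A+\frac{C}{x}+O(x^{-2})\Big)\d x .
\end{equation}
Here $A^j=\diag(\mu^j_k)$, $C=\diag(\mu^\infty_k)$, and $A$ is diagonal with set of
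eigenvalues $\Pt=\{\xi_1,\ldots,\xi_{n'}\}$. We write $I_l$ for the set of places where
$\xi_l$ occurs in $A$. The vectors of these frames carry weights
$\beta^j_k,\beta^\infty_k\in[0,1[$. The parabolic structure is the filtration of each singular
fiber by the spans of the vectors of weight $\geq\beta$. Any local frame with weights that
defines the same filtration will be called a \emph{parabolic frame}.

The connection is assumed resonance-free and admissible as in Section 1 of \cite{Sz-lapl}.
We need only the following part of these conditions:
\begin{enumerate}
\item at $p_j$ there is an $r_j$ such that $\mu^j_k=\beta^j_k=0$ for $k\leq r_j$ and
  $\mu^j_k\notin\Z$ for $k>r_j$; at infinity, $\mu^\infty_k\notin\Z$ for all $k$;
\item no two $\mu^j_k$ with the same $j$, and no two $\mu^\infty_k$ with indices in the same
  $I_l$, differ by a non-zero integer.
\end{enumerate}
Repeated eigenvalues are allowed. Put $\partial=\nabla_{\partial/\partial x}$ and
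$\rt=\sum_j(r-r_j)$. By the second condition and the classical reduction to normal form
(Chapter II of \cite{sab2}), there are a holomorphic frame $e^j_k$ near $p_j$ and a formal
frame $e^\infty_k$ at infinity, with the same values at the singular point as the frames
above, such that
\begin{equation}\label{normal}
  \partial e^j_k=\frac{\mu^j_k}{x-p_j}\,e^j_k,\qquad
  (\partial-\xi_l)e^\infty_k=\frac{\mu^\infty_k}{x}\,e^\infty_k\quad(k\in I_l).
\end{equation}

Let $z$ be the local coordinate $x-p_j$ or $x^{-1}$. A Hermitian metric on $E|_X$ is
\emph{adapted} if near each singular point, in a parabolic frame $s_k$ with weights $\beta_k$,
\begin{equation}\label{adapted}
  \Big|\sum_k c_ks_k\Big|^2\asymp\sum_k|c_k|^2|z|^{2\beta_k}.
\end{equation}
The sign $\asymp$ means that the ratio lies between two positive constants. The condition does
not depend on the parabolic frame, because any two weights differ by less than $1$.
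When $(E,\nabla)$ is parabolically stable of parabolic degree $0$, it carries an adapted
harmonic metric $h$ \cite{sim,sab-hi,biqboa}.

We now recall the definition of Nahm transform \cite{Sz}. For $\xi\in\Ct\setminus\Pt$, where
$\Ct$ is the dual line, let $D_\xi=\dbar^E+\nabla-\xi\,\d x$ and
$$
  \Et_\xi=L^2H^1(D_\xi)=
  \frac{\{\omega\in L^2(X,\Omega^1\otimes E):\ D_\xi\omega=0\}}
       {\{D_\xi f:\ f\in L^2(X,E),\ D_\xi f\in L^2\}} .
$$
Norms refer to $h$ and the Euclidean metric, and derivatives are taken in the sense of
distributions on $X$. These spaces form a holomorphic bundle with a connection $\Nt$, induced
by $\widehat{\d}-x\,\d\xi$ on the trivial bundle of $L^2$ forms. Thus, if $\omega_\xi$ is a
holomorphic family of $D_\xi$-closed $L^2$ forms with $x\omega_\xi\in L^2$, then
$[\omega_\xi]$ is a holomorphic section and
\begin{equation}\label{nahmconn}
  \Nt[\omega_\xi]=\Big[\Big(\frac{\d}{\d\xi}-x\Big)\omega_\xi\Big]\d\xi .
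\end{equation}
The metric $\htr$ assigns to a class the norm of its harmonic representative, which is the
one orthogonal to the exact forms. In other words,
\begin{equation}\label{quot}
  \|c\|=\inf_{\omega\in c}\|\omega\|_{L^2}.
\end{equation}
Finally, $\Et$ is extended over $\Pt\cup\{\ti\}$ by the holomorphic sections of bounded norm.
The step of index $\beta$ of its parabolic filtration consists of the values of the sections
of norm $O(|z|^{\beta-\varepsilon})$ for all $\varepsilon>0$, where now $z=\xi-\xi_l$ or
$\xi^{-1}$.

\begin{rem}\label{rem:dual}
The dual bundle $E^*$, with the dual connection, frames and metric, satisfies (\ref{polar}),
(\ref{normal}) and (\ref{adapted}) with $\xi_l,\mu,\beta$ replaced by $-\xi_l,-\mu,-\beta$.
Its weights lie in $]-1,0]$, and we leave them there. In Section \ref{sec:lapl} and in
Propositions \ref{prop:1}--\ref{prop:4}, all that we use about the range of the weights is
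that $|\beta|<1$ and $|\beta-\beta'|<1$ for any two of them. Those constructions and
statements therefore apply to $E^*$ as well.
\end{rem}

\section{Minimal Laplace transform}\label{sec:lapl}

\subsection{Minimal extension}

Let $\DM=E(*P\cup\{\infty\})$. Its minimal extension is the $\mathcal D$-submodule which
equals $\DM$ off $P$, and equals
$$
  \bigoplus_{k\leq r_j}\Hol\, e^j_k\ \oplus\ \bigoplus_{k>r_j}\Hol(*p_j)\,e^j_k
$$
near $p_j$; indeed, each of these summands is a simple $\mathcal D$-module. Denote by
$V\subset M_{\min}\subset M$ the spaces of global sections of $E(*\infty)$, of the minimal
extension and of $\DM$. For $a\in\R$ set
$$
  W_a=\{m\in M_{\min}:\ |m|=O(|x|^a)\mbox{ as }x\to\infty\},\qquad W=W_{-2}.
$$
Elements of $V$ are $L^2$ near $P$, and elements of $W$ are $L^2$ near infinity. Let
$Q(\xi)=\prod_l(\xi-\xi_l)$. We shall use repeatedly that, by Serre's vanishing theorem, jets
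of a given order along $P\cup\{\infty\}$ can be prescribed freely for global sections of
$E(N\infty)$ once $N$ is large.

\begin{lmm}\label{lem:alg}
Let $\xi\in\Ct$ and $a\in\R$.
\begin{enumerate}
\item $M_{\min}=\sum_{i\geq0}\partial^iV$.
\item If $u\in M$ and $(\partial-\xi)u\in V$, then $u\in V$.
\item $\partial W_a\subset W_a$ and $Q(\partial)W_a\subset W_{a-1}$.
\item $\partial-\xi$ is injective on $M$. If $\xi\notin\Pt$, $u\in M_{\min}$ and
  $(\partial-\xi)u\in W_a$, then $u\in W_a$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $k>r_j$, the section $\partial^ie^j_k$ is a non-zero multiple of $(x-p_j)^{-i}e^j_k$.
Hence $\sum\partial^iV$ realizes all the polar parts along $P$ allowed in $M_{\min}$, which
gives (1). The operator $\partial-\xi$ turns a pole of order $i\geq1$ at $p_j$ into a pole of
order $i+1$, since $\mu^j_k\neq i$; this gives (2). An element of $M_{\min}$ with formal
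expansion $\sum m_ke^\infty_k$ lies in $W_a$ if and only if $\deg m_k-\beta^\infty_k\leq a$
for all $k$. By (\ref{normal}), $\partial-\xi$ acts on each coefficient separately. For
$k\in I_l$ it preserves $\deg m_k$ if $\xi\neq\xi_l$, and lowers it by exactly $1$ if
$\xi=\xi_l$. This gives (3) and (4).
\end{proof}

Let $\Mt$ be the space $M_{\min}$, made into a $\C[\xi]\langle\partial_\xi\rangle$-module by
letting $\xi$ act as $\partial$ and $\partial_\xi$ as $-x$. The \emph{minimal Laplace
transform} $\DMt$ is the associated meromorphic flat bundle on $\CPt$. Its fiber over a
non-singular point $\xi$ is
$$
  \Mt_\xi=M_{\min}/(\partial-\xi)M_{\min}.
$$

\subsection{Stationary phase}

Expanding a section at the singular points and keeping some of its components, we get
morphisms of modules over the Weyl algebra
$$
  \sigma:\Mt\to S=\bigoplus_j\bigoplus_{k>r_j}\C((x-p_j))\,e^j_k,\qquad
  \tau_l:\Mt\to T_l=\bigoplus_{k\in I_l}\C((x^{-1}))\,e^\infty_k .
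$$
Write $\zeta=\xi^{-1}$, and $t=\xi-\xi_l$ when $l$ is fixed. By (\ref{normal}), $\xi$ is
invertible on $S$ and $t$ is invertible on $T_l$. Moreover, for $i\in\Z$ the vectors
$\zeta^ie^j_k$ and $t^ie^\infty_k$ are non-zero multiples of $(x-p_j)^ie^j_k$ and
$x^{-i}e^\infty_k$. So $S$ is a $\C((\zeta))$-vector space with basis $\xi e^j_k$, and $T_l$
is a $\C((t))$-vector space with basis $te^\infty_k$. In these bases
\begin{equation}\label{normalhat}
  \partial_\xi(\xi e^j_k)=-\Big(p_j+\frac{\mu^j_k}{\xi}\Big)\xi e^j_k,\qquad
  \partial_\xi(te^\infty_k)=-\frac{\mu^\infty_k}{t}\,te^\infty_k .
\end{equation}
Let $\Lambda\subset S$ and $\Lambda_l\subset T_l$ be the lattices spanned by these bases over
$\C[[\zeta]]$ and $\C[[t]]$.

We fix some elements of $V$. For $k>r_j$, let $v^j_k$ take the value $e^j_k(p_j)$ at $p_j$
and vanish at the other points of $P$. For a large integer $N$, let $v^\infty_k$ have
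expansion $x^N(e^\infty_k+O(x^{-1}))$ at infinity. Since weights differ by less than $1$,
\begin{equation}\label{growth}
  |v^j_k|=O\big(\dist(x,P)^{\beta^j_k}\big)\mbox{ near }P,\qquad
  |v^\infty_k|=O\big(|x|^{N-\beta^\infty_k}\big)\mbox{ near }\infty .
\end{equation}
After multiplying each $v^\infty_k$ by a non-zero constant, we also have
\begin{equation}\label{leading}
  \sigma(\xi v^j_k)\in\xi e^j_k+\zeta\Lambda,\qquad
  \tau_l(t^{N+1}v^\infty_k)\in te^\infty_k+t\Lambda_l\quad(k\in I_l).
\end{equation}

The next lemma is the classical stationary phase formula (Chapter V of \cite{sab2};
\cite{be}, \cite{ari}). In our situation it has a short proof.

\begin{lmm}\label{lem:phase}
The module $W$ is free of rank $\rt$ over $\C[\xi]$, and agrees with $\Mt$ away from $\Pt$.
The map $\sigma:\C((\zeta))\otimes\Mt\to S$ is bijective. The map
$\tau_l:\C[[t]]\otimes\Mt\to T_l$ is onto; its kernel $K_l$ lies in $\C[[t]]\otimes W$ and has
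a finite basis of horizontal vectors. (Tensor products are over $\C[\xi]$.)
\end{lmm}

\begin{proof}
Let $F_i\subset W$ be the finite-dimensional space of sections with poles of order at most $i$
along $P$. For $i\geq1$ we have $\dim F_i/F_{i-1}\leq\rt$, and $\partial$ injects
$F_i/F_{i-1}$ into $F_{i+1}/F_i$. These injections are eventually bijective, so $W$ is
finitely generated over $\C[\xi]$, of rank at most $\rt$. It is torsion-free by Lemma
\ref{lem:alg}(4), hence free. By Lemma \ref{lem:alg}(3), $W$ and $\Mt$ agree after inverting
$Q$. Now (\ref{leading}) shows that $\sigma$ is onto. Therefore the rank is $\rt$ and $\sigma$
is bijective.

By (\ref{leading}) again, the image of $\tau_l$ contains $t^{-N-1}\Lambda_l$ for every large
$N$, so $\tau_l$ is onto. The degree conditions defining $W$ exhibit it as the kernel of
$\Mt\to\bigoplus_{l'}T_{l'}/T'_{l'}$ for certain lattices $T'_{l'}\subset T_{l'}$. Tensoring
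with the flat module $\C[[t]]$ kills the summands with $l'\neq l$ and leaves the remaining one
unchanged. Hence $\C[[t]]\otimes W=\tau_l^{-1}(T'_l)\supset K_l$. So $K_l$ is a free
$\C[[t]]$-module of finite rank, stable under $\partial_\xi$, and such a module has a
horizontal basis.
\end{proof}

\subsection{Parabolic structure}

A parabolic structure on $E$ can be regarded as one on $\DM$: the eigenspaces of the residues
on the various lattices of $\DM$ are filtered by giving $z^ie_k$ the weight $\beta_k+i$.
Conversely, $E$ is the lattice of $\DM$ whose weights lie in $[0,1[$. Following
\cite{Sz-lapl}, we write $\mathrm{HP}^{st}_0(\C)$ and $\mathrm{DMP}^{st}_0(\C)$ for the
categories of stable objects of parabolic degree $0$ in these two equivalent descriptions.

Sabbah's parabolic structure on $\DMt$ (Section 4.1 of \cite{Sz-lapl}) is obtained by carrying
the filtrations through stationary phase, each eigenspace going to the eigenspace with the
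same eigenvalue. By (\ref{normalhat}), $\xi e^j_k$ and $te^\infty_k$ have the same residue
eigenvalues in the local coordinates as $e^j_k$ and $e^\infty_k$, namely $\mu^j_k$ and
$-\mu^\infty_k$. So the definition says that $\xi e^j_k$ has weight $\beta^j_k$ and
$te^\infty_k$ has weight $\beta^\infty_k$. In addition, the kernel of the residue at $\xi_l$
is given weight $0$. The corresponding lattice $L\subset\DMt$ has formal completion
$\sigma^{-1}(\Lambda)$ at $\ti$, and $L_l=\tau_l^{-1}(\Lambda_l)\subset\C[[t]]\otimes\Mt$ at
$\xi_l$.

\begin{lmm}\label{lem:frames}
The bundle $L$ has the following parabolic frames:
\begin{enumerate}
\item at $\ti$, the sections $\xi v^j_k$ with $1\leq j\leq n$ and $k>r_j$, of weights
  $\beta^j_k$;
\item at $\xi_l$, the sections $t^{N+1}v^\infty_k$ with $k\in I_l$, of weights
  $\beta^\infty_k$, together with $\rt-|I_l|$ elements of $W$, of weight $0$.
\end{enumerate}
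Up to a form holomorphic at the singular point, the trace of the connection form in these
frames is, respectively,
\begin{equation}\label{trace}
  -\sum_j\sum_{k>r_j}\Big(p_j+\frac{\mu^j_k}{\xi}\Big)\d\xi
  \qquad\mbox{and}\qquad-\sum_{k\in I_l}\mu^\infty_k\,\frac{\d t}{t}.
\end{equation}
\end{lmm}

\begin{proof}
At $\ti$ this follows from (\ref{leading}) and (\ref{normalhat}), since a change of frame $g$
of a lattice alters the trace by the regular form $\d\log\det g$.

At $\xi_l$, (\ref{leading}) shows that the $t^{N+1}v^\infty_k$ and a horizontal basis of $K_l$
form a basis of $L_l$. Put $m=(t\partial_\xi+N+1+\mu^\infty_k)v^\infty_k\in\Mt$, so that
$$
  (t\partial_\xi+\mu^\infty_k)\,t^{N+1}v^\infty_k=t^{N+1}m .
$$
By (\ref{leading}) and (\ref{normalhat}), $\tau_l$ maps this element into $t\Lambda_l$. Hence
$t^Nm\in L_l$, and the element lies in $tL_l$. Thus our basis diagonalizes the residue, with
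eigenvalues $-\mu^\infty_k$ and $0$, and its weights are as stated. The horizontal vectors lie
in $\C[[t]]\otimes W$. Truncating their coefficients at a high order replaces them by elements
of $W$ with the same classes in $L_l/tL_l$.
\end{proof}

We can now state the theorem of \cite{Sz-lapl}.

\begin{thm}[Szab\'o]\label{thm:main}
The following diagram commutes up to natural isomorphism, and so does the diagram of inverse
transforms:
$$
  \xymatrix@C+3cm{
    \mathrm{HP}^{st}_0(\C)\ar[r]^{\mbox{\rm\small Nahm}}\ar@{<->}[d]
      & \mathrm{HP}^{st}_0(\Ct)\ar@{<->}[d]\\
    \mathrm{DMP}^{st}_0(\C)\ar[r]^{\mbox{\rm\small minimal Laplace}}
      & \mathrm{DMP}^{st}_0(\Ct).}
$$
More precisely, over $\Ct\setminus\Pt$ there is a natural isomorphism $\Phi:L\to\Et$ of
holomorphic bundles with connection, and the metric $\Phi^*\htr$ is adapted to the parabolic
structure of $L$.
\end{thm}

\section{Outline of the proof}\label{sec:outline}

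We define $\Phi$, state four propositions, and deduce the theorem from them.

Let $\xi\in\Ct\setminus\Pt$ and $c\in\Mt_\xi$. On this quotient $\partial$ acts as the number
$\xi$, and $Q(\xi)\neq0$. By parts (1) and (3) of Lemma \ref{lem:alg}, the class $c$ therefore
has a representative $v\in V$ and a representative $w\in W$. Write $w-v=(\partial-\xi)u$ with
$u\in M_{\min}$. Choose a smooth function $\chi$ on $\C$, equal to $0$ near $P$ and to $1$
near infinity, and set
\begin{equation}\label{omega}
  \omega=v\,\d x+D_\xi(\chi u)=(1-\chi)v\,\d x+\chi w\,\d x+u\,\d\chi .
\end{equation}
The first expression shows that $\omega$ is $D_\xi$-closed, and the second that it is $L^2$.
We put $\Phi_\xi(c)=[\omega]$. For $m\in M_{\min}$ we write $\Phi_\xi(m)$ for the image of its
class.

\begin{prp}\label{prop:1}
For every $\xi\in\Ct\setminus\Pt$, the map $\Phi_\xi:\Mt_\xi\to\Et_\xi$ is well defined and is
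a linear isomorphism.
\end{prp}

\begin{prp}\label{prop:2}
For $w\in W$, the classes $\Phi_\xi(w)$ have representatives $\omega_\xi$ given by a
polynomial in $\xi$ with coefficients in $L^2$. In particular, $\|\Phi_\xi(w)\|$ is bounded
near $\Pt$. If $w\in W_{-3}$, then $x\omega_\xi\in L^2$ and $(\d/\d\xi-x)\omega_\xi$
represents $\Phi_\xi(-xw)$.
\end{prp}

\begin{prp}\label{prop:3}
Let $v\in V$ and $b>-1$.
\begin{enumerate}
\item If $|v|=O(\dist(x,P)^b)$ near $P$, then $\|\Phi_\xi(v)\|=O(|\xi|^{-b-1})$ as
  $\xi\to\ti$.
\item If $|v|=O(|x|^b)$ near infinity, then $\|\Phi_\xi(v)\|=O(|\xi-\xi_l|^{-b-1})$ as
  $\xi\to\xi_l$.
\end{enumerate}
\end{prp}

The connection dual to $D_\xi$ is the twisted connection of $E^*$ with parameter $-\xi$.
Denote its first $L^2$-cohomology, with the norm (\ref{quot}), by $\Et'_\xi$.

\begin{prp}\label{prop:4}
For $\xi\in\Ct\setminus\Pt$, the formula $B([\omega],[\omega'])=\int_X\omega\wedge\omega'$
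defines a perfect pairing of $\Et_\xi$ with $\Et'_\xi$, and $|B(c,c')|\leq\|c\|\,\|c'\|$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:alg}(3), $W_{-3}$ maps onto every fiber $\Mt_\xi$ with $\xi\notin\Pt$. So
Propositions \ref{prop:1} and \ref{prop:2}, together with (\ref{nahmconn}), show that $\Phi$
is an isomorphism of holomorphic bundles with connection over $\Ct\setminus\Pt$. It is
natural, since parabolic morphisms are bounded for adapted metrics and respect formula
(\ref{omega}). From now on we omit $\Phi$ from the notation.

Fix a point of $\Pt\cup\{\ti\}$, with local coordinate $z=t$ or $\zeta$. Let
$s_1,\ldots,s_{\rt}$ be the frame of Lemma \ref{lem:frames} and $\gamma_1,\ldots,\gamma_{\rt}$
its weights. By (\ref{growth}) and Proposition \ref{prop:3},
$$
  \|\xi v^j_k\|=O\big(|\zeta|^{\beta^j_k}\big),\qquad
  \|t^{N+1}v^\infty_k\|=O\big(|t|^{\beta^\infty_k}\big),
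$$
and elements of $W$ are bounded near $\xi_l$ by Proposition \ref{prop:2}. In every case,
$\|s_a\|=O(|z|^{\gamma_a})$.

Apply the same constructions to $E^*$ (Remark \ref{rem:dual}) and pull back by
$\xi\mapsto-\xi$. We obtain a flat bundle with fibers $\Et'_\xi$, and near the chosen point a
frame $s'_a$ with $\|s'_a\|=O(|z|^{-\gamma_a})$. The polar part of the trace of its connection
form is the opposite of (\ref{trace}). For the polynomial families of Proposition
\ref{prop:2} attached to elements of $W_{-3}$, on both sides, we have
$$
  \frac{\d}{\d\xi}\int\omega_\xi\wedge\omega'_\xi
  =\int\Big(\frac{\d}{\d\xi}-x\Big)\omega_\xi\wedge\omega'_\xi
  +\int\omega_\xi\wedge\Big(\frac{\d}{\d\xi}+x\Big)\omega'_\xi .
$$
Hence $B$ is holomorphic and horizontal. The function $\delta=\det B(s_a,s'_b)$ has no zero on
a punctured disk, by Proposition \ref{prop:4}. By Liouville's formula, $\d\delta/\delta$ is the
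sum of the two traces, so it is holomorphic at $z=0$. Therefore $\delta$ has a non-zero limit
at $z=0$.

The vectors $|z|^{-\gamma_a}s_a$ and $|z|^{\gamma_b}s'_b$ have bounded norms. The matrix of
their pairings is thus bounded, and its determinant is $\delta$, so its inverse is bounded
too. For $s=\sum c_as_a$ it follows that
$$
  \max_a|c_a||z|^{\gamma_a}=O\Big(\max_b\big|B(s,|z|^{\gamma_b}s'_b)\big|\Big)=O(\|s\|).
$$
The reverse estimate is the triangle inequality. We have shown that
$$
  \Big\|\sum_ac_as_a\Big\|^2\asymp\sum_a|c_a|^2|z|^{2\gamma_a},
$$
that is, $\htr$ is adapted to $L$.

Since $0\leq\gamma_a<1$, a holomorphic section $\sum c_as_a$ on the punctured disk is bounded
if and only if all $c_a$ are holomorphic at $0$. For $\beta\in[0,1[$, its norm is then
$O(|z|^{\beta-\varepsilon})$ for all $\varepsilon>0$ if and only if $c_a(0)=0$ whenever
$\gamma_a<\beta$. So $\Phi$ extends to an isomorphism of parabolic connections $L\to\Et$ on
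$\CPt$, and the diagram commutes. Each inverse transform is the direct one followed by
pull-back under the change of sign of the coordinate, so the second diagram commutes as well.
\end{proof}

\section{Proof of the propositions}

\subsection{Proposition \ref{prop:1}}

We need one local lemma for each type of singular point.

\begin{lmm}\label{lem:finite}
Let $\Delta$ be a small disk centered at $p_j$, and $\Delta^*=\Delta\setminus\{p_j\}$.
\begin{enumerate}
\item Every $D_\xi$-closed $L^2$ one-form on $\Delta^*$ equals $D_\xi f$ for some $f\in L^2$.
\item If $f$ and $D_\xi f$ are $L^2$ on $\Delta^*$, then $f$ is a limit, for the graph norm of
  $D_\xi$, of sections vanishing near $p_j$.
\end{enumerate}
\end{lmm}

\begin{proof}
Multiplication by $\exp(\xi x)$ reduces us to the untwisted operator $D=\dbar^E+\nabla$. By
(\ref{normal}) and (\ref{adapted}) we may treat each vector $e=e^j_k$ separately; call $\mu$
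its eigenvalue and $\beta$ its weight.

If $\mu=\beta=0$, we are dealing with ordinary functions and forms. In dimension two,
functions vanishing near a given point are dense in $W^{1,2}$. Consequently no non-zero
distribution in $W^{-1,2}$ is supported at a point, and the equations $\d\omega=0$ and
$\d f=\omega$ for $f,\omega\in L^2$ extend from $\Delta^*$ to $\Delta$. Now (1) is the usual
Poincar\'e lemma, and (2) is the density just quoted.

If $\mu\notin\Z$, put $x-p_j=\exp(y+\sqrt{-1}\,\theta)$. In the frame $|x-p_j|^{-\beta}e$,
$$
  D=\d y\,(\partial_y+\mu-\beta)+\d\theta\,(\partial_\theta+\sqrt{-1}\,\mu),
$$
and a form $\omega=a\,\d y+b\,\d\theta$ is $L^2$ exactly when $a,b\in L^2(\d y\,\d\theta)$.
Fourier series show that $\partial_\theta+\sqrt{-1}\,\mu$ has a bounded inverse $J$ on $L^2$
of the circle. If $\omega$ is closed, then
$(\partial_\theta+\sqrt{-1}\,\mu)a=(\partial_y+\mu-\beta)b$, so $f=Jb$ satisfies $Df=\omega$.
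Moreover $f\in L^2(\d y\,\d\theta)$, which means that $f/|x-p_j|$ is $L^2$ for the Euclidean
metric. This proves (1). Any $f$ as in (2) equals $Jb$, where $b$ is the $\d\theta$-component
of $Df$, so again $f/|x-p_j|\in L^2$. Cutting $f$ off on the annuli
$\varepsilon\leq|x-p_j|\leq2\varepsilon$, by functions with gradient $O(\varepsilon^{-1})$,
then proves (2).
\end{proof}

Call a section or form \emph{tempered} if it becomes $L^2$ near infinity after division by
some power of $|x|$. A holomorphic section that is tempered, or $L^2$ near $p_j$, is
meromorphic at the point in question, as its Laurent series shows.

\begin{lmm}\label{lem:infinite}
Let $\xi\notin\Pt$. If $f$ is tempered and $D_\xi f$ is $L^2$ near infinity, then $f$ is $L^2$
near infinity.
\end{lmm}

\begin{proof}
Multiply the $k$-th vector of the holomorphic frame in (\ref{polar}) by
$|x|^{\beta^\infty_k}$. In the new frame $h$ is equivalent to the constant metric, and, as the
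weights differ by less than $1$,
$$
  D_\xi=\d+(A-\xi)\,\d x+O(|x|^{-1}).
$$
Suppose that $|x|^{-i}f\in L^2$ for an integer $i\geq1$. Let $g$ be $|x|^{1-i}f$ times a
cut-off function equal to $1$ near infinity, extended by zero to $\C$. Then
$(\d+(A-\xi)\,\d x)g\in L^2$. So each component $g_k$ is a tempered distribution with
$\partial_{\bar x}g_k\in L^2$ and $(\partial_x+a)g_k\in L^2$, where $a=\xi_l-\xi\neq0$.
Fourier transform turns these two operators into multiplication by $\lambda$ and by
$a-\bar\lambda$, for a suitable linear coordinate $\lambda$ on the dual plane. Since
$$
  |\lambda|^2+|a-\bar\lambda|^2\geq|a|^2/2,
$$
Plancherel's theorem gives $g_k\in L^2$. Thus $|x|^{1-i}f\in L^2$ near infinity, and we
conclude by descending induction on $i$.
\end{proof}

We first check that $\Phi_\xi$ is well defined; linearity is then clear. The section $u$ is
determined by $v$ and $w$, by Lemma \ref{lem:alg}(4). Changing $\chi$ adds to $\omega$ the
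differential of a compactly supported section. Changing $v$ by $(\partial-\xi)u'$ adds
$D_\xi((1-\chi)u')$, where $u'\in V$ by Lemma \ref{lem:alg}(2). Changing $w$ by
$(\partial-\xi)u'$ adds $D_\xi(\chi u')$, where $u'\in W$ by Lemma \ref{lem:alg}(4). In each
case the primitive is $L^2$.

For injectivity, suppose that the form (\ref{omega}) equals $D_\xi f$ with $f\in L^2$. Then
$g=f-\chi u$ satisfies $D_\xi g=v\,\d x$, so $g$ is holomorphic on $X$ and
$(\partial-\xi)g=v$. It is tempered and $L^2$ near $P$, so $g\in M$. Lemma \ref{lem:alg}(2)
gives $g\in V$, and the class of $v$ in $\Mt_\xi$ is zero.

For surjectivity, let $\eta$ be a $D_\xi$-closed $L^2$ form. By Lemma \ref{lem:finite}(1) we
may assume, without changing its class, that $\eta$ vanishes near $P$. Take $i\geq1$ so large
that $G=E(i\infty-P)$ has $H^1(\CP,G)=0$. Near infinity $h$ dominates a smooth metric of $G$,
and the $L^2$-norm of one-forms is conformally invariant. Hence $\eta^{0,1}$ is a $G$-valued
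$L^2$ form on the compact curve $\CP$. By Dolbeault's theorem and ellipticity,
$\eta^{0,1}=\dbar^E s$ for some $s\in W^{1,2}(\CP,G)$. The form $\eta-D_\xi s$ is closed and
of type $(1,0)$, so it equals $v\,\d x$ with $v$ holomorphic on $X$. Near $P$, $s$ is a
holomorphic section of $E$ vanishing on $P$, so $v=-(\partial-\xi)s$ is holomorphic there too.
At infinity $s$ and $v$ are tempered. Thus $v\in V$. If $\omega$ is a form (\ref{omega})
attached to this $v$, then
$$
  \eta-\omega=D_\xi(s-\chi u).
$$
The section $s-\chi u$ is $L^2$ on bounded sets, and near infinity by Lemma
\ref{lem:infinite}. Therefore $[\eta]=\Phi_\xi(v)$. \qed

\subsection{Proposition \ref{prop:2}}

Write $w=\sum_i\partial^iv_i$ with $v_i\in V$, fix $\chi$, and set
$$
  v_\xi=\sum_i\xi^iv_i,\qquad
  u_\xi=\sum_i\frac{\partial^i-\xi^i}{\partial-\xi}\,v_i,\qquad
  \omega_\xi=v_\xi\,\d x+D_\xi(\chi u_\xi),
$$
where the fractions are polynomials in $\partial$ and $\xi$. Then
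$w=v_\xi+(\partial-\xi)u_\xi$, so $\omega_\xi$ represents $\Phi_\xi(w)$. By the second
expression in (\ref{omega}), it is a polynomial in $\xi$ with $L^2$ coefficients, and it
equals $w\,\d x$ near infinity.

If $w\in W_{-3}$, then $-xw\in W$ and $x\omega_\xi\in L^2$. The operator $\d/\d\xi-x$ commutes
with $\partial-\xi$ and with $D_\xi$. Let $v'\in V$ and $u'\in M_{\min}$ be the results of
applying it to $v_\xi$ and $u_\xi$. Then
$$
  -xw=v'+(\partial-\xi)u',\qquad
  \Big(\frac{\d}{\d\xi}-x\Big)\omega_\xi=v'\,\d x+D_\xi(\chi u'),
$$
which is formula (\ref{omega}) for $-xw$. \qed

\subsection{Proposition \ref{prop:3}}

Choose an integer $\kappa>b+1$ such that $Q(\partial)^\kappa v\in W$. In (\ref{omega}) we may
take
$$
  w=\frac{Q(\partial)^\kappa v}{Q(\xi)^\kappa},\qquad
  u=\sum_{i=0}^{\kappa-1}\frac{Q_1(\partial,\xi)\,Q(\partial)^iv}{Q(\xi)^{i+1}},\qquad
  \mbox{where }Q_1(\partial,\xi)=\frac{Q(\partial)-Q(\xi)}{\partial-\xi},
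$$
because the sum for $(\partial-\xi)u$ telescopes to $w-v$. Put
$$
  R=\dist(x,P),\ \ \rho=|\xi|^{-1}\ \mbox{ in case (1)};\qquad
  R=|x|,\ \ \rho=|\xi-\xi_l|^{-1}\ \mbox{ in case (2)}.
$$
We must prove the bound $O(\rho^{b+1})$, as $\rho\to0$ in the first case and as
$\rho\to\infty$ in the second. Take $\chi=\chi_0(R/\rho)$, where $\chi_0$ is smooth, equal to
$0$ on $[0,1]$ and to $1$ on $[2,\infty[$. By scale invariance, $\|\d\chi\|_{L^2}$ does not
depend on $\rho$. Let $U$ be a fixed small neighborhood of $P$ in case (1), and of infinity in
case (2). We claim that on $U$, for some $q>b+1$,
\begin{equation}\label{pointwise}
  |v|=O(R^b),\qquad|w|=O(\rho^qR^{b-q}),\qquad
  |u|=O(\rho^{b+1})\ \mbox{ where }\rho\leq R\leq2\rho .
\end{equation}

In case (1), $|Q(\xi)|\asymp\rho^{-n'}$, and $|\partial^iv|=O(R^{b-i})$ by (\ref{normal}).
This gives the bound on $w$ with $q=\kappa n'$. As $Q_1$ has total degree $n'-1$, the $i$-th
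term of $u$ is $O(\rho^{n'(i+1)}\rho^{1-n'}\rho^{b-n'i})=O(\rho^{b+1})$ where $R\asymp\rho$.
Outside $U$ we have $\omega=w\,\d x$, whose $L^2$-norm there is $O(\rho^q)=O(\rho^{b+1})$.

In case (2), $|Q(\xi)|\asymp\rho^{-1}$. By Lemma \ref{lem:alg}(3), both $Q(\partial)^iv$ and
$Q_1(\partial,\xi)Q(\partial)^iv$ are $O(R^{b-i})$, uniformly for $\xi$ near $\xi_l$. This
gives (\ref{pointwise}) with $q=\kappa$. Outside $U$ we have $\omega=v\,\d x$, whose
$L^2$-norm there is $O(1)=O(\rho^{b+1})$.

In both cases, (\ref{omega}) and (\ref{pointwise}) bound $\int_U|\omega|^2$ by a constant
times
$$
  \int_0^{2\rho}R^{2b+1}\,\d R+\rho^{2q}\int_\rho^\infty R^{2b-2q+1}\,\d R
  +\rho^{2b+2}\|\d\chi\|_{L^2}^2 .
$$
Since $q>b+1>0$, each term is a constant multiple of $\rho^{2b+2}$. The proposition follows
from (\ref{quot}). \qed

\subsection{Proposition \ref{prop:4}}

Let $f$ and $D_\xi f$ be $L^2$ on $X$. Then $f$ is a limit, for the graph norm, of smooth
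sections with compact support in $X$. Indeed, near $P$ we use Lemma \ref{lem:finite}(2); near
infinity we cut off on larger and larger annuli, by functions with bounded gradient; then we
mollify. Hence $\int D_\xi f\wedge\omega'=0$ for every closed $E^*$-valued $L^2$ form
$\omega'$. The same holds with $E$ and $E^*$ exchanged, so $B$ is well defined. The bound on
$B$ is the Cauchy--Schwarz inequality.

By Proposition \ref{prop:1}, the range of the closed operator $D_\xi$ has finite codimension
in the Hilbert space of closed $L^2$ forms, and is therefore closed. So a non-zero class has a
representative $\omega\neq0$ orthogonal to this range. Define the $E^*$-valued $L^2$ form
$\omega'$ by requiring that $\int\alpha\wedge\omega'=\langle\alpha,\omega\rangle_{L^2}$ for
all $E$-valued $L^2$ forms $\alpha$. Taking $\alpha=D_\xi f$ with $f$ smooth and compactly
supported, we see that $\omega'$ is closed. Moreover,
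$$
  B([\omega],[\omega'])=\|\omega\|^2_{L^2}\neq0 .
$$
The same argument applies with the two sides exchanged, so $B$ is perfect. \qed

\end{document}
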